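\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fq}{\mathbb{F}_q}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On $r$-cover-free families of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-dimensional subspaces of $\Fq^n$ is $r$-cover-free if no member is spanned by its intersections with at most $r$ others. Shan and Zhou proved a sharp bound for $r=2$, and Feng, Shangguan, Yang and Zhang found the leading term of the maximum size for every $r$. Write $k=r(t-1)+s+1$ with $0\le s<r$. First, we prove that if $t=1$ or $(r-s-1)(t-1)\ge s-1$, then for every $n>k$ such a family has at most $\gb{n-s}{t}_q/\gb{k-s}{t}_q$ members, with equality exactly for cones over $q$-Steiner systems. Second, for all remaining parameters, where this bound fails for large $n$, we show that the maximum size is $\gb nt_q\big/\big(\gb kt_q-\gb{(s+1)t-1}{t}_q\big)-\Theta(q^{(t-1/2)n})$.
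\end{abstract}

\section{Introduction}

Cover-free families of sets originate in the superimposed codes of Kautz and Singleton \cite{KS}, and they have become a standard tool in group testing and cryptography \cite{SSW}. A family of $k$-subsets of an $n$-set is {\it $r$-cover-free} if no member lies in the union of $r$ others. For $r\ge2$ and $k\ge1$, the extremal problem is governed by the integers $t$ and $s$ with
\[
k=r(t-1)+s+1,\qquad 0\le s\le r-1,
\]
and this notation is kept throughout. Erd\H{o}s, Frankl and F\"uredi treated $r=2$ in \cite{EFF1}. In \cite{EFF2} they proved the bound $\binom{n-s}{t}/\binom{k-s}{t}$ for large $n$ and a restricted range of $s$; it is attained by adding $s$ fixed points to all blocks of a Steiner system. Frankl and F\"uredi \cite{FF} expressed the asymptotics for all $r$ and $k$ in terms of the Erd\H{o}s matching problem.

We study the corresponding problem for subspaces. Let $V$ be a vector space of dimension $n$ over $\Fq$. We write $\gb Vk$ for the set of its $k$-subspaces, $\gb nk$ for their number, and $[m]=(q^m-1)/(q-1)$. A {\it point} is a $1$-subspace, and two subspaces {\it meet} if they have a common point. A {\it $q$-Steiner system} $S_q(t,k,n)$ on $V$ is a subfamily of $\gb Vk$ that covers every $t$-subspace exactly once. If $V=E\oplus W$ and $\mathcal S$ is a family of subspaces of $W$, we call $\{E\oplus S:S\in\mathcal S\}$ the {\it cone} over $\mathcal S$ with vertex $E$.

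A family $\cF\subseteq\gb Vk$ is {\it $r$-cover-free} if
\[
F_0\neq (F_0\cap F_1)+\cdots+(F_0\cap F_r)
\]
for all $F_0\in\cF$ and $F_1,\dots,F_r\in\cF\setminus\{F_0\}$. Requiring the $F_i$ to be distinct makes no difference when $r=2$ or $|\cF|>r$. Let $C_{q,r}(n,k)$ be the largest size of such a family. Shan and Zhou introduced the case $r=2$ and proved the following.

\begin{thm}\label{SZ}{\rm(\cite[Theorem 1.2]{SZ})}
Let $n\ge k+1$ and $k=2t-1+s$ with $s\in\{0,1\}$. A $2$-cover-free family in $\gb Vk$ has at most $\gb{n-s}{t}/\gb{2t-1}{t}$ members. Equality holds exactly for the cones over an $S_q(t,2t-1,n-s)$ with an $s$-dimensional vertex.
\end{thm}

Feng, Shangguan, Yang and Zhang \cite{FSYZ} reduced the asymptotics for general $r$ to a matching problem for subspaces, which was then solved by Iarovikova and Kupavskii \cite{IK}. Put
\[
y=(s+1)t-1,\qquad \mu=\gb kt-q^{st}\gb{k-s}{t},\qquad h=\gb kt-\gb yt .
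\]
Together, the two papers give the following.

\begin{thm}\label{known}{\rm(\cite{FSYZ,IK})}
For fixed $q,r,k$ and $n\to\infty$,
\[
C_{q,r}(n,k)=(1+o(1))\frac{\gb nt}{\gb kt-\max\left\{\gb yt,\mu\right\}}.
\]
If $s=0$ and $n$ is sufficiently large, then $C_{q,r}(n,k)\le\gb nt/\gb kt$, with equality if and only if an $S_q(t,k,n)$ exists.
\end{thm}

We know of no other exact result for $r\ge3$. Our first theorem extends Theorem~\ref{SZ} to every $r$, still for every $n\ge k+1$, under the condition
\begin{equation}\label{C}
t=1\quad\text{or}\quad (r-s-1)(t-1)\ge s-1 .
\end{equation}

\begin{thm}\label{main}
Suppose that \eqref{C} holds and $n\ge k+1$. If $\cF\subseteq\gb Vk$ is $r$-cover-free, then
\[
|\cF|\le\frac{\gb{n-s}{t}}{\gb{k-s}{t}}.
\]
Equality holds if and only if $\cF$ is a cone over an $S_q(t,k-s,n-s)$ with an $s$-dimensional vertex.
\end{thm}

Condition \eqref{C} always holds for $s\le1$, so Theorem~\ref{main} contains Theorem~\ref{SZ} and the second part of Theorem~\ref{known}. For $t\ge r-2$ it can fail only if $r$ divides $k$. Our second theorem covers all parameters for which it fails, and determines the order of the second term there.

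\begin{thm}\label{second}
Fix $q,r,k$ for which \eqref{C} fails. Then, as $n\to\infty$,
\[
C_{q,r}(n,k)=\frac{\gb nt}{\gb kt-\gb yt}-\Theta\!\left(q^{(t-1/2)n}\right).
\]
In particular, the bound of Theorem~\ref{main} is false for all large $n$.
\end{thm}

The existence theorem for $q$-Steiner systems shows that Theorem~\ref{main} is sharp.

\begin{cor}\label{cor}
Fix $q,r,k$ satisfying \eqref{C}. Then
$C_{q,r}(n,k)=\gb{n-s}{t}/\gb{k-s}{t}-O(q^{(t-1)n})$.
The error term is zero for all large $n$ with $n\equiv k\pmod{(k-s)!}$.
\end{cor}

We start by checking that the cones are $r$-cover-free, in a stronger form that we use repeatedly. Given $\cF\subseteq\gb Vk$, a subspace is {\it shared} if it lies in at least two members, and {\it private} to $F$ if $F$ is the only member containing it. Let $\cN(F)$ be the set of shared subspaces of $F$. An {\it ideal} of $F$ is a set of subspaces of $F$ that is closed under taking subspaces; $\cN(F)$ is an example. We call an ideal $\cN$ {\it thin} if
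\begin{equation}\label{thin}
\dim(N_1+\cdots+N_m)\le m(t-1)+s\quad\text{for all } m\ge1 \text{ and } N_1,\dots,N_m\in\cN,
\end{equation}
and we call $\cF$ {\it thin} if $\cN(F)$ is thin for every $F\in\cF$.

\begin{pro}\label{cone}
\begin{itemize}
\item[\rm(i)] Every thin family is $r$-cover-free.
\item[\rm(ii)] A cone over an $S_q(t,k-s,n-s)$ with an $s$-dimensional vertex is thin and has $\gb{n-s}{t}/\gb{k-s}{t}$ members.
\end{itemize}
\end{pro}
\begin{proof}
For $m=r$ the right side of \eqref{thin} is $k-1$, which gives (i). In (ii), a shared subspace lies in some $E\oplus(S\cap S')$ with $S\ne S'$, so its image modulo the vertex $E$ has dimension at most $t-1$. This gives \eqref{thin}. The size of the cone is that of the $q$-Steiner system.
\end{proof}

\begin{rmk}
Proposition~\ref{cone} is the ``if'' part of Theorem~\ref{main}. For the rest, we count complete flags through private subspaces, as in Lubell's proof of Sperner's theorem \cite{Lu}. This reduces the bound to an inequality for one ideal that involves all dimensions at once. Its hardest case uses the peeling method of Kupavskii and Zakharov \cite{KZ}, which was carried over to subspaces by Ihringer and Kupavskii and applied to matchings in \cite[Section 2.2]{IK}. The construction for Theorem~\ref{second} is algebraic. It combines lifting by linearized polynomials \cite{KK} with subspace versions of two devices from design theory: the block spreading of Wilson and Blanchard \cite{W2,Bl}, and Wilson's use of cyclotomic classes \cite{W1}.
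\end{rmk}

\section{Preliminaries}

This section collects the results we quote and proves four lemmas. Put
\[
\ell=k-y=(r-s-1)(t-1)+1,\qquad \rho=k-s-t+1=\ell+s(t-1).
\]
Thus $k\ge(s+1)t$, and \eqref{C} says that $t=1$ or $\ell\ge s$. We often use
\begin{equation}\label{ratio}
(1-q^{-a})q^{a-b}<\frac{[a]}{[b]}<q^{a-b}\qquad(1\le a<b).
\end{equation}
With $\gamma=|\mathrm{GL}_t(q)|$, we also have
\begin{equation}\label{asym}
\gb nt=\frac1\gamma\prod_{i=0}^{t-1}(q^n-q^i)=\left(1-O(q^{-n})\right)\frac{q^{nt}}{\gamma}.
\end{equation}

\begin{thm}\label{EKR}{\rm(\cite[Theorem 1]{FW}, \cite[Theorem 3]{Ta})}
Let $\dim F=k\ge2t$, and suppose that any two members of $\mathcal H\subseteq\gb Ft$ meet. Then $|\mathcal H|\le\gb{k-1}{t-1}$. In case of equality, either $\mathcal H$ consists of all $t$-subspaces through a point, or $k=2t$ and $\mathcal H=\gb Yt$ for a hyperplane $Y$ of $F$.
\end{thm}

\begin{thm}\label{EMT}{\rm(\cite[Theorem 1.5]{IK})}
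Let $s\ge1$ and $\dim F=k\ge(s+1)t$, and suppose that no $s+1$ members of $\mathcal H\subseteq\gb Ft$ have a direct sum. Then $|\mathcal H|\le\max\{\gb yt,\mu\}$. In case of equality, either $\mathcal H=\gb Yt$ for a $y$-subspace $Y$, or $\mathcal H$ consists of the $\mu$ members of $\gb Ft$ that meet a fixed $s$-subspace.
\end{thm}

\begin{thm}\label{KSS}{\rm(\cite[Theorem 1.2]{KSS})}
Fix $q$ and $u>t\ge1$. If $v$ is sufficiently large and $\gb{u-i}{t-i}$ divides $\gb{v-i}{t-i}$ for $0\le i<t$, then an $S_q(t,u,v)$ exists.
\end{thm}

\begin{thm}\label{Weil}{\rm(Weil, see \cite[Theorem 5.41]{LN})}
Let $\chi$ be a multiplicative character of $\mathbb F_Q$ of order $\lambda>1$. Let $f\in\mathbb F_Q[x]$ be monic, not a $\lambda$-th power, and with $d\ge1$ distinct roots in its splitting field. Then $|\sum_{x\in\mathbb F_Q}\chi(f(x))|\le(d-1)\sqrt Q$.
\end{thm}

The next comparison also appears in \cite{IK}; we include a short proof. Put $\bar\mu=[s]\gb{k-1}{t-1}$.

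\begin{lem}\label{comp}
Let $s,t\ge2$.
\begin{itemize}
\item[\rm(i)] $(1-q^{-\rho})\bar\mu\le\mu\le\bar\mu$.
\item[\rm(ii)] $\gb yt<\mu$ if $\ell\ge s$, and $\gb yt>\mu$ if $\ell<s$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Fix an $s$-subspace $E$ of a $k$-space. Each point $P$ of $E$ lies in $\gb{k-1}{t-1}$ subspaces $T$ of dimension $t$. The proportion of these with $T\cap E\ne P$ is at most $[s-1][t-1]/[k-1]<q^{-\rho}$. Both bounds follow.

(ii) Put
\[
R=\frac{1}{\bar\mu}\gb yt=\frac{[y]}{[t][s]}\prod_{i=1}^{t-1}\frac{[y-i]}{[k-i]},
\]
and note that $y-t=st-1$. If $\ell\ge s$, then \eqref{ratio} and $[s]\ge q^{s-1}(1+q^{-1})$ give
\[
R<\frac{1}{(1-q^{-2})(1+q^{-1})}<1-q^{-4}\le1-q^{-\rho}.
\]
If $\ell\le s-1$, then \eqref{ratio} and $[s]\le q^s-1$ give
\[
R>\frac{q^{st-1}}{q^s-1}\,q^{-(s-1)(t-1)}(1-2q^{-st})=q^{t-2}\,\frac{1-2q^{-st}}{1-q^{-s}}\ge1.
\]
In both cases we finish with (i).
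\end{proof}

Let $n>k$, let $F\in\gb Vk$, and let $\cN$ be an ideal of $F$. Choose a complete flag $0=V_0<V_1<\cdots<V_n=V$ uniformly at random. Define $\pi(\cN)$ to be the probability that some $V_i$ is contained in $F$ but does not belong to $\cN$. Write $\cN_i=\cN\cap\gb Fi$, and for $0\le i\le k$ put
\[
b_i(\cN)=\frac{|\cN_i|}{\gb ki},\qquad p_i=\frac{\gb ki}{\gb ni},\qquad w_i=p_i-p_{i+1}>0,
\]
where $p_{k+1}=0$. For $U\le F$, let $\mathcal I(U,j)=\{A\le F:\dim((A+U)/U)<j\}$.

\begin{lem}\label{flag}
\begin{itemize}
\item[\rm(i)] $\pi(\cN)=1-\sum_{i=0}^kw_ib_i(\cN)$, and $b_i(\cN)$ is nonincreasing in $i$. In particular, $\pi$ strictly decreases when the ideal is enlarged.
\item[\rm(ii)] Let $U\le F$, let $\cN'$ be an ideal of $F/U$, and let $\cN=\{A\le F:(A+U)/U\in\cN'\}$. Then $\pi(\cN)=\pi(\cN')$, the latter being computed in $V/U$.
\item[\rm(iii)] If $\dim U=u$ and $1\le j\le k-u$, then $\pi(\mathcal I(U,j))=\gb{k-u}{j}/\gb{n-u}{j}$.
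\end{itemize}
\end{lem}
\begin{proof}
(i) Let $V_J$ be the last term of the flag contained in $F$. The event in question is $V_J\notin\cN$. We have $J=i$ with probability $w_i$, and then $V_J$ is uniform in $\gb Fi$ by symmetry. This gives the formula. Monotonicity holds because a random hyperplane of a random $(i+1)$-subspace is a random $i$-subspace.

(ii) The distinct spaces $(V_i+U)/U$ form a complete flag of $V/U$, which is uniform by symmetry. Moreover, $V_i\le F$ if and only if $(V_i+U)/U\le F/U$.

(iii) By (ii), this is the probability that a random $j$-subspace of $V/U$ lies in $F/U$.
\end{proof}

For a linear map $\phi$ from a subspace of $V$ to a space $D$, and a subspace $Z$ of its domain, we call $Z^\phi=\{(x,\phi(x)):x\in Z\}\le V\oplus D$ the {\it lift} of $Z$ along $\phi$. Let $\mathbb A$ be a finite extension field of $\Fq$, and let $\cL_j$ be the $\mathbb A$-space of polynomials $\sum_{i<j}a_ix^{q^i}$ over $\mathbb A$. A nonzero member of $\cL_j$ has at most $q^{j-1}$ roots. Hence, for every $j$-dimensional $\Fq$-subspace $Z$ of $\mathbb A$, restriction is an isomorphism from $\cL_j$ to the $\mathbb A$-space $\Hom(Z,\mathbb A)$ of $\Fq$-linear maps.

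Let $T\le F\le\mathbb A$ with $\dim T=t$, and let $\phi\in\Hom(F,\mathbb A)$. Define $\sigma_T(\phi)$ to be the coefficient of $x^{q^{t-1}}$ in the member of $\cL_t$ that agrees with $\phi$ on $T$. Then $\sigma_T$ is a nonzero $\mathbb A$-linear functional that depends only on $\phi|_T$ and vanishes on $\cL_{t-1}$.

\begin{lem}\label{lift}
\begin{itemize}
\item[\rm(i)] If $T\ne T'$ are $t$-subspaces of $F\le\mathbb A$, then some $\phi\in\Hom(F,\mathbb A)$ vanishes on $T'$ and has $\sigma_T(\phi)=1$. In particular, $\sigma_T$ and $\sigma_{T'}$ are not proportional.
\item[\rm(ii)] If $\cF\subseteq\gb Vk$ is thin and $d\ge k$, then there is a thin family of $q^{dt}|\cF|$ subspaces of dimension $k$ in an $(n+d)$-space.
\end{itemize}
\end{lem}
\begin{proof}
(i) Choose a hyperplane $Z$ of $T$ containing $T\cap T'$, and $f\in\cL_{t-1}$ agreeing with $x^{q^{t-1}}$ on $Z$. Define $\phi$ as $x^{q^{t-1}}-f$ on $T$ and as $0$ on $T'$, and extend it linearly to $F$.

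(ii) Embed each $F\in\cF$ in $\mathbb A=\mathbb F_{q^d}$, and take its lifts along all members of $\cL_t$. Two lifts of the same $F$ intersect in dimension at most $t-1$. So a shared subspace of a lift of $F$ either has dimension at most $t-1$ or projects onto a member of $\cN(F)$. The projection to $F$ is injective on the lift, so \eqref{thin} is preserved.
\end{proof}

\begin{lem}\label{cyc}
Fix $\lambda,h\ge1$, and let $Q\equiv1\pmod\lambda$ be a sufficiently large prime power. Let $\sigma_1,\dots,\sigma_h$ be nonzero, pairwise nonproportional linear functionals on a finite $\mathbb F_Q$-space. Let $C_1,\dots,C_h$ be cosets of the subgroup of index $\lambda$ in $\mathbb F_Q^*$. Then the proportion of vectors $g$ with $\sigma_i(g)\in C_i$ for all $i$ is at least $\frac12\lambda^{-h}$.
\end{lem}
\begin{proof}
Since $Q>h$, there is a vector $v$ with $\sigma_i(v)\ne0$ for all $i$. Choose a vector $g$ and a scalar $x$ independently and uniformly, so that $g+xv$ is uniform. We have $\sigma_i(g+xv)=\sigma_i(v)(x+c_i)$ with $c_i=\sigma_i(g)/\sigma_i(v)$, and the $c_i$ are distinct with probability at least $1-\binom h2/Q$.

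Fix such a $g$, and expand the indicator of each coset in powers of a character $\chi$ of order $\lambda$. Up to an error of at most $h$, the number of $x$ with $\sigma_i(g+xv)\in C_i$ for all $i$ is
\[
\lambda^{-h}\sum_{e\in\{0,\dots,\lambda-1\}^h}\zeta_e\sum_{x\in\mathbb F_Q}\chi\Big(\prod_i(x+c_i)^{e_i}\Big),
\]
where $|\zeta_e|=1$ and $\zeta_0=1$. By Theorem~\ref{Weil}, this is $\lambda^{-h}Q+O(h\sqrt Q)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We use the following conventions in this section.
\begin{itemize}
\item $\cF\subseteq\gb Vk$ is $r$-cover-free, $n\ge k+1$ and $|\cF|\ge2$. Smaller families satisfy the bound strictly.
\item $\pi^*=\gb{k-s}{t}/\gb{n-s}{t}$. Thus $\pi^*=\pi(\mathcal I(E,t))$ for every $s$-subspace $E$ of a $k$-subspace $F$.
\item An ideal of $F$ has {\it type I} if it equals $\mathcal I(E,t)$ for some $E\in\gb Fs$.
\item An ideal of $F$ has {\it type II} if $r=2$, $s=1$, $t\ge2$, and it consists of all subspaces of dimension less than $t$ together with the $t$-subspaces of a hyperplane $Y$ of $F$.
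\end{itemize}

The first two lemmas do not require \eqref{C}.

\begin{lem}\label{LYM}
We have $\sum_{F\in\cF}\pi(\cN(F))\le1$. If equality holds, then every complete flag of $V$ contains a private subspace.
\end{lem}
\begin{proof}
The term of $F$ is the probability that the flag contains a subspace private to $F$. These events are disjoint. Indeed, if $V_i$ is private to $F$, $V_j$ is private to $F'$ and $i\le j$, then $V_i\le F'$, so $F=F'$.
\end{proof}

\begin{lem}\label{thick}
If $\cN(F)$ is not thin, then $t\ge2$ and $\cN(F)\subseteq\mathcal I(U,t-1)$ for some $U\in\gb{F}{k-t+1}$. Consequently, $F$ has a private $(t-1)$-subspace, and $\pi(\cN(F))>\pi^*$.
\end{lem}
\begin{proof}
No $r$ or fewer members of $\cN(F)$ span $F$. If $t=1$, then $k=s+1\le r$. A violation of \eqref{thin} would then span $F$, and at most $k$ of its terms would suffice. Hence $t\ge2$, and every violation of \eqref{thin} has $m\le r-1$.

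Take a violation with $m$ largest. Choose $U_0\le N_1+\cdots+N_m$ of dimension $m(t-1)+s+1\le k-t+1$, and extend it to $U\in\gb F{k-t+1}$. For $N\in\cN(F)$, the maximality of $m$ gives
\[
\dim(N+U_0)\le(m+1)(t-1)+s=\dim U_0+t-2.
\]
So $N\in\mathcal I(U,t-1)$. In particular, every complement of $U$ in $F$ is private.

Put $c=n-k$. Since $[t-1+i]\le[t][i]$, we have
\[
\gb{c+t-1}{t-1}=\prod_{i=1}^{c}\frac{[t-1+i]}{[i]}\le[t]^c<q^{tc}.
\]
Lemma~\ref{flag} now gives $\pi(\cN(F))\ge1/\gb{c+t-1}{t-1}>q^{-tc}$, while $\pi^*<q^{-tc}$ by \eqref{ratio}.
\end{proof}

\subsection{The inequality}

From now until the end of Section 3 we assume \eqref{C}. Call a thin ideal $\cN$ of $F$ {\it reducible} if there is a point $P\le F$ such that
\begin{equation}\label{red}
\dim(P+N_1+\cdots+N_m)\le m(t-1)+s\quad\text{for all } m\ge1\text{ and }N_1,\dots,N_m\in\cN.
\end{equation}
The next lemma gives the gap in dimension $t$ that will pay for the members of higher dimension.

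\begin{lem}\label{peel}
Let $s,t\ge2$, and let $\cN$ be a thin ideal of $F$ that is not reducible and has $\cN_{t+1}\ne\emptyset$. Then $|\cN_t|<(1-q^{-\rho})\mu$.
\end{lem}
\begin{proof}
Since $\ell=(r-s-1)(t-1)+1\ge s\ge2$, we also have $\ell\ge t$.

\medskip\noindent{\it Step 1: each point $P\le F$ lies in at most $[st]\gb{k-2}{t-2}$ members of $\cN_t$.}
Take a violation of \eqref{red} with $m$ smallest, and put $U=N_1+\cdots+N_m$. By \eqref{thin}, $\dim U=m(t-1)+s$ and $P\not\le U$. By minimality, omitting any one $N_i$ lowers the dimension of $P+U$ by at least $t$; for $m=1$ this uses $\dim P\le s$. So adding $N_1,\dots,N_m$ to $P$ in turn raises the dimension by at least $t$ each time. Hence $1+mt\le m(t-1)+s+1$, which gives $m\le s$ and $\dim U\le st$.

Every $T\in\cN_t$ meets $U$, because $\dim(T+U)\le\dim U+t-1$ by \eqref{thin}. If $T$ contains $P$, it therefore contains one of at most $[st]$ two-dimensional spaces $P+P'$ with $P'\le U$.

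\medskip\noindent{\it Step 2: some subspace of dimension at most $st-t+1$ meets every member of $\cN_t$.}
Take $A\in\cN_{t+1}$ and a maximal collection $T_1,\dots,T_m\in\cN_t$ such that $A+T_1+\cdots+T_m$ is direct. This sum meets every member of $\cN_t$. By \eqref{thin}, $t+1+mt\le(m+1)(t-1)+s$. So $m\le s-2$, and the sum has dimension at most $st-t+1$.

\medskip\noindent{\it Step 3: peeling.}
Call a family of nonzero subspaces {\it admissible} if no $s+1$ members have a direct sum. By \eqref{thin}, $\mathcal C_t=\cN_t$ is admissible. For $j=t,t-1,\dots,2$, start from the admissible family $\mathcal C_j$, whose members have dimension at most $j$. As long as it is possible, replace a $j$-dimensional member by one of its nonzero proper subspaces in such a way that the family stays admissible. Let $\mathcal C$ be the result, let $\cW_j$ be the set of its $j$-dimensional members, and put $\mathcal C_{j-1}=\mathcal C\setminus\cW_j$. Finally put $\cW_1=\mathcal C_1$. Every member of $\cN_t$ contains a member of some $\cW_j$. The points in $\cW_1$ span a space of dimension at most $s$, so $|\cW_1|\le[s]$.

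Let $j\ge2$, and let $J$ be a proper subspace of a member of $\cW_j$. We claim that there is a subspace $U_J$ with $\dim U_J\le sj$ and $U_J\cap J=0$ that meets every member of $\cW_j$ containing $J$. For $J=0$, take a maximal direct sum of members of $\cW_j$. For $J\ne0$, the replacement by $J$ was not allowed, so $J+C_1+\cdots+C_s$ is direct for some $C_1,\dots,C_s\in\mathcal C$. Since $\mathcal C$ is admissible, $U_J=C_1+\cdots+C_s$ has the required property.

Thus each member of $\cW_j$ through $J$ contains one of at most $[sj]$ given subspaces of dimension $\dim J+1$ through $J$. Starting from $J=0$ and iterating, we get $|\cW_j|\le[sj]^j$, as in \cite[Lemma 2.5]{IK}. Since $\cW_t\subseteq\cN_t$, for $j=t$ we may use Step 2 in the first round. This gives $|\cW_t|\le[st-t+1][st]^{t-1}$.

\medskip\noindent{\it Step 4: counting.}
Let $x_j\bar\mu$ be the number of members of $\cN_t$ that contain a member of $\cW_j$. By Lemma~\ref{comp}(i), it suffices to prove that
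\begin{equation}\label{goal}
x_1+\cdots+x_t<(1-q^{-\rho})^2 .
\end{equation}
Put $\theta=(1-q^{-s})^{-1}$, and note that $k-t=st+\ell-1$. Steps 1 and 3 and \eqref{ratio} give
\begin{align*}
x_1&\le\frac{[st][t-1]}{[k-1]}<[t-1]q^{2-t-\ell},\\
x_j&\le\frac{[sj]^j}{[s]}\prod_{i=1}^{j-1}\frac{[t-i]}{[k-i]}<\theta\left(q^{s+sj-st-\ell+1}\right)^{j-1}\le\theta q^{-(\ell-1)(j-1)}\quad(2\le j\le t-1),\\
x_t&\le\frac{[st-t+1]}{[s]}\prod_{i=1}^{t-1}\frac{[st][i]}{[k-t+i]}<\frac{[st-t+1]}{[s]}\,q^{-(\ell-1)(t-1)}\prod_{i=1}^{t-1}\frac{[i]}{q^i}.
\end{align*}

Suppose that $t=2$. Then $x_1<1/4$ and
\[
x_2<\frac{q^{2s-1}-1}{q^s-1}\,q^{-s}<q^{-1}+q^{-s-1}\le\frac58.
\]
As $\rho\ge4$ and $7/8<(15/16)^2$, \eqref{goal} follows.

Suppose that $t\ge3$. Using $\ell\ge t$ and $[st-t+1]/[s]<\theta q^{(s-1)(t-1)}$, we get
\[
x_1<\frac3{16},\qquad x_2+\cdots+x_{t-1}<\frac\theta4,\qquad x_t<\frac38\,\theta q^{-2(\ell-s)}.
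\]
If $s\ge3$, then $\theta\le8/7$ and the total is less than $101/112$. If $s=2$, then $\theta\le4/3$ and $\ell-s\ge1$, and the total is less than $31/48$. Since $\rho\ge7$, the right side of \eqref{goal} exceeds $63/64$, so \eqref{goal} holds.
\end{proof}

\begin{lem}\label{local}
Let $F\in\gb Vk$ with $n-k\ge\rho$, and let $\cN$ be a thin ideal of $F$. Then $\pi(\cN)\ge\pi^*$, and equality implies that $\cN$ has type I or type II.
\end{lem}
\begin{proof}
If $t=1$, then all members of $\cN$ lie in one $s$-subspace $E$. If $s=0$, take $E=0$. In both cases $\cN\subseteq\mathcal I(E,t)$, and Lemma~\ref{flag}(i) applies.

Now fix $r$ and $t\ge2$, let $s\ge1$, and use induction on $s$. Write $b_i=b_i(\cN)$, and let $b_i^*$ be the corresponding numbers for an ideal of type I. Thus $b_i^*=1$ for $i<t$, and $b_t^*=\mu/\gb kt$.

\medskip\noindent{\it Case 1: $\cN$ is reducible.}
Let $P$ satisfy \eqref{red}. Then $\cN'=\{(N+P)/P:N\in\cN\}$ is a thin ideal of $F/P$ for the parameters $(n-1,k-1,s-1)$. This change of parameters preserves \eqref{C}, $n-k$, $\rho$ and $\pi^*$. By Lemma~\ref{flag} and induction,
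\[
\pi(\cN)\ge\pi(\cN')\ge\pi^*.
\]
The ideal $\cN'$ cannot have type II, because $s-1=1$ forces $r\ge3$. So in case of equality, $\cN'=\mathcal I(E/P,t)$ for an $s$-subspace $E\ge P$, and $\cN$ is its full preimage $\mathcal I(E,t)$.

\medskip\noindent{\it Case 2: $\cN_{t+1}=\emptyset$.}
By \eqref{thin}, no $s+1$ members of $\cN_t$ have a direct sum. Hence $|\cN_t|\le\mu$, by Theorem~\ref{EKR} if $s=1$, and by Theorem~\ref{EMT} and Lemma~\ref{comp}(ii) if $s\ge2$. So $b_i\le b_i^*$ for all $i$, and $\pi(\cN)\ge\pi^*$.

Equality requires $b_i=b_i^*$ for all $i$. Since $b^*_{t+1}>0$ for $s\ge2$, this forces $s=1$. Then $k=2t$ only if $r=2$, and Theorem~\ref{EKR} shows that $\cN$ has type I or II.

\medskip\noindent{\it Case 3: $\cN$ is not reducible and $\cN_{t+1}\ne\emptyset$.}
Here $s\ge2$ by \eqref{thin}, so $b_t<(1-q^{-\rho})b_t^*$ by Lemma~\ref{peel}. Also $p_{t+1}/p_t=[k-t]/[n-t]<q^{-\rho}$. As the $b_i$ are nonincreasing,
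\[
\sum_{i\ge t}w_ib_i\le p_tb_t<(1-q^{-\rho})p_tb_t^*<w_tb_t^*.
\]
Since $b_i\le b_i^*$ for $i<t$, Lemma~\ref{flag}(i) gives $\pi(\cN)>\pi^*$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
Let $F\in\cF$. If $\cN(F)$ is not thin, then $\pi(\cN(F))>\pi^*$ by Lemma~\ref{thick}. If it is thin, take another member $F'$. Then $2k-n\le\dim(F\cap F')\le t-1+s$, so $n-k\ge\rho$, and $\pi(\cN(F))\ge\pi^*$ by Lemma~\ref{local}. Lemma~\ref{LYM} now gives $|\cF|\pi^*\le1$.
\end{proof}

\subsection{The case of equality}

Assume now that $|\cF|\pi^*=1$. By the preceding proof, every $\cN(F)$ has type I or II, and every complete flag contains a private subspace.

\begin{lem}\label{hub}
Let $N$ be a shared subspace.
\begin{itemize}
\item[\rm(i)] For every point $P$ of $V$, the space $N+P$ lies in a member of $\cF$.
\item[\rm(ii)] If $T$ is private to $F$ and $N$ contains a hyperplane of $T$, then $N\le F$.
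\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume that $P\not\le N$. A complete flag through $N$ and $N+P$ has a private term. This term is not contained in $N$, so it contains $N+P$.

(ii) Choose a point $P$ with $T\le N+P$. The member given by (i) contains $T$, so it is $F$.
\end{proof}

\begin{lem}\label{noII}
Every $\cN(F)$ has type I.
\end{lem}
\begin{proof}
Suppose that $\cN(F)$ has type II, with hyperplane $Y$. Choose $T_0\in\gb Yt$ and a member $F'\ne F$ containing $T_0$. Some hyperplane $B$ of $T_0$ lies in a $t$-subspace private to $F'$. Indeed, if $\cN(F')$ has type II, then any $B$ will do. If $\cN(F')=\mathcal I(E,t)$, then any $B$ not containing the point $E$ will do.

The space $B+P$ is shared for every point $P\le Y$, so $Y\le F'$ by Lemma~\ref{hub}(ii). Thus $Y\in\cN(F)$, which is impossible because $\dim Y=2t-1>t$.
\end{proof}

For each $F\in\cF$, fix $E_F\in\gb Fs$ with $\cN(F)=\mathcal I(E_F,t)$.

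\begin{lem}\label{vertex}
Let $F\in\cF$, and let $E_F\le K\le F$ with $\dim K=s+t-1$. Then every member $F'$ containing $K$ has $E_{F'}=E_F$.
\end{lem}
\begin{proof}
Assume that $F'\ne F$, and let $B$ be any complement of $E_F$ in $K$. Extend $B$ to $T\in\gb Ft$ with $T\cap E_F=0$, so that $T$ is private to $F$.

If $B$ met $E_{F'}$, then $B+P$ would be shared for every point $P\le F'$, and Lemma~\ref{hub}(ii) would give $F'\le F$. So $B\cap E_{F'}=0$. The space $B+E_{F'}$ is shared, so it lies in $F$ by the same lemma and belongs to $\mathcal I(E_F,t)$. This forces $E_{F'}\le B+E_F=K$.

Thus $E_{F'}$ is an $s$-subspace of $K$ that meets no complement of $E_F$ in $K$. Every point of $K$ outside $E_F$ lies in such a complement, so $E_{F'}=E_F$.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem~\ref{main}]
Fix $E=E_{F_0}$ for some $F_0\in\cF$, and let $\cF'=\{F\in\cF:E_F=E\}$. Call a subspace of $V/E$ {\it covered} if it lies in $F/E$ for some $F\in\cF'$.

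If $K/E$ is a covered $(t-1)$-subspace, then $K$ is shared. By Lemmas~\ref{hub}(i) and~\ref{vertex}, every $t$-subspace of $V/E$ through $K/E$ is covered, and hence so are all its hyperplanes. Any two $(t-1)$-subspaces are joined by a sequence in which consecutive terms lie in a common $t$-subspace. Hence all $(t-1)$-subspaces and all $t$-subspaces of $V/E$ are covered.

Each $t$-subspace is covered only once, because its preimage in $V$ is private. So $\{F/E:F\in\cF'\}$ is an $S_q(t,k-s,n-s)$. Then $|\cF'|=|\cF|$, so $\cF=\cF'$ is a cone with vertex $E$. The converse is Proposition~\ref{cone}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $t=1$, then $k-s=1$ and the required $q$-Steiner system exists trivially. Let $t\ge2$, so that $k-s>t$. If $(k-s)!$ divides $n-k$, then $q^{k-s-j}-1$ divides $q^{n-s-j}-1$ for $0\le j<t$. For large $n$ of this form, Theorem~\ref{KSS} gives an $S_q(t,k-s,n-s)$, and the bound is attained by a thin family.

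For an arbitrary large $n$, choose $n'$ of this form with $k\le n-n'<k+(k-s)!$. Lemma~\ref{lift}(ii) gives a thin family of size $q^{(n-n')t}\gb{n'-s}{t}/\gb{k-s}{t}$ in dimension $n$. Now apply \eqref{asym}.
\end{proof}

\section{Proof of Theorem~\ref{second}}

In this section \eqref{C} fails, so $s,t\ge2$ and $1\le\ell<s$. Implied constants depend only on $q,r,k$. By Lemma~\ref{comp}(ii), $h<q^{st}\gb{k-s}{t}$. In view of \eqref{asym}, the last sentence of Theorem~\ref{second} therefore follows from the asymptotic formula.

\subsection{The upper bound}

\begin{pro}\label{upper}
With $\varepsilon=q^{-n/2}/[t]$, we have $C_{q,r}(n,k)\le\gb nt/(h+\varepsilon)+\gb n{t-1}$.
\end{pro}
\begin{proof}
Let $\cF$ be $r$-cover-free. By Lemma~\ref{thick}, at most $\gb n{t-1}$ members $F$ have $\cN(F)$ not thin. By Theorem~\ref{EMT} and Lemma~\ref{comp}(ii), each other member has at least $h$ private $t$-subspaces. If it has exactly $h$, then its shared $t$-subspaces form $\gb{Y_F}{t}$ for some $y$-subspace $Y_F$. Let $\cF_0$ consist of the members with thin ideal and exactly $h$ private $t$-subspaces, and let $\cF_1$ consist of the remaining members with thin ideal.

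For $F\in\cF_0$, every $(t+1)$-subspace of $Y_F$ is private. Otherwise, as $st+1\le y$, a shared one would form a direct sum of dimension $st+1$ with $s-1$ members of $\gb{Y_F}t$, contrary to \eqref{thin}.

Let $\mathcal G=\bigcup_{F\in\cF_0}\gb{Y_F}t$. For $B\in\gb V{t-1}$, let $d(B)$ be the number of $F\in\cF_0$ with $B\le Y_F$, and let $g(B)$ be the number of members of $\mathcal G$ containing $B$. Each $F$ counted by $d(B)$ has a private $t$-subspace through $B$, so $d(B)\le q^n$. It also has a private $(t+1)$-subspace that is the sum of two members of $\mathcal G$ through $B$, so $d(B)\le g(B)^2$. Hence $d(B)\le q^{n/2}g(B)$. Summing over $B$ gives $|\cF_0|\le q^{n/2}[t]\,|\mathcal G|$. No member of $\mathcal G$ is private, so
\[
\gb nt\ge h|\cF_0|+(h+1)|\cF_1|+|\mathcal G|\ge(h+\varepsilon)(|\cF_0|+|\cF_1|).\qedhere
\]
\end{proof}

\subsection{The construction}

A {\it block} is a pair $\beta=(F,Y)$ of subspaces with $Y\le F$, $\dim F=k$ and $\dim Y=y$. We call $Y$ its {\it hole}. The $h$ members of $\gb Ft\setminus\gb Yt$ are its {\it outer} subspaces. The lift of $\beta$ along a linear map $\phi$ on $F$ is $(F^\phi,Y^\phi)$. In a list of blocks, repeated entries count as different blocks.

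\begin{lem}\label{blocks}
Suppose that a list of blocks satisfies the following.
\begin{itemize}
\item[\rm(a)] No outer subspace of a block lies in the $k$-space of another block.
\item[\rm(b)] No $(t+1)$-subspace lies in the holes of two blocks.
\end{itemize}
Then the $k$-spaces of the blocks are distinct and form a thin family.
\end{lem}
\begin{proof}
Let $(F,Y)$ and $(F',Y')$ be different blocks with $\dim(F\cap F')\ge t$. By (a), $F\cap F'\le Y\cap Y'$, and by (b) its dimension is $t$. So $F\ne F'$, and every shared subspace of $F$ either has dimension less than $t$ or belongs to $\gb Yt$. A sum of $m$ members of $\gb Yt$ has dimension at most $\min\{mt,y\}\le m(t-1)+s$. Hence \eqref{thin} holds.
\end{proof}

Let $\cR$ be a set of $t$-subspaces of a space $X$. A list of blocks in $X$ is an {\it $(\cR,\lambda)$-system} if the following hold:
\begin{itemize}
\item every outer subspace of a block belongs to $\cR$, and no subspace of a hole belongs to $\cR$;
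\item every member of $\cR$ is outer in exactly $\lambda$ blocks.
\end{itemize}
We first obtain a system of bounded size by symmetry. We then remove the factor $\lambda$ by two lifts, one for its part divisible by the characteristic and one for the rest. The second lift also separates the holes.

\begin{lem}\label{seed}
There is a finite extension $\mathbb L$ of $\Fq$ with the following property. Let $M=\mathbb L^t$, and let $\cR_M$ be the set of $t$-dimensional $\Fq$-subspaces that span $M$ over $\mathbb L$. Then $M$ has an $(\cR_M,\lambda_0)$-system, for some $\lambda_0\ge1$, in which every $(t+1)$-subspace of a hole has an $\mathbb L$-span of dimension $t-1$ over $\mathbb L$.
\end{lem}
\begin{proof}
Take $|\mathbb L|>th$ and any block $(F_0,Y_0)$. Consider the $\mathbb L$-space of $\Fq$-linear maps $\iota:F_0\to M$ with $\iota(Y_0)\subseteq\mathbb L^{t-1}\times\{0\}$. For an outer subspace $T$, the determinant of the image of a fixed basis of $T$ is a polynomial of degree at most $t$ in $\iota$.

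This polynomial is nonzero. To see this, choose a hyperplane $H$ of $F_0$ that contains $Y_0$ but not $T$. Map $H$ into $\mathbb L^{t-1}\times\{0\}$, sending a basis of $T\cap H$ to the first $t-1$ unit vectors, and send a vector of $T\setminus H$ to the last unit vector.

Since $|\mathbb L|>th$, some $\iota$ makes all $h$ determinants nonzero. Every $(t-1)$-subspace of $F_0$ lies in an outer subspace, so $\iota$ maps its bases to $\mathbb L$-independent sets. As $t\ge2$, $\iota$ is injective. Now list the images of the block $(\iota(F_0),\iota(Y_0))$ under all elements of $\mathrm{GL}_t(\mathbb L)$. This group is transitive on $\cR_M$, so the list is a system with the stated property.
\end{proof}

\begin{lem}\label{spread}
There are a finite $\Fq$-space $D$ and an integer $\lambda\ge1$ coprime to $q$ such that $M\oplus D$ has an $(\cR_M^D,\lambda)$-system, where
\[
\cR_M^D=\{T^\phi:T\in\cR_M,\ \phi\in\Hom(T,D)\}.
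\]
Its blocks are lifts of the blocks in Lemma~\ref{seed}.
\end{lem}
\begin{proof}
Write $\lambda_0=\lambda_1\lambda$, where $\lambda_1$ is a power of the characteristic and $\gcd(\lambda,q)=1$. Choose a finite extension $\mathbb K$ of $\Fq$ with $|\mathbb K|>\max\{h,|M|,\lambda_1\}$, and embed $M$ in $\mathbb K$ as an $\Fq$-space. Repeat every block $|\mathbb K|/\lambda_1$ times. Each $T\in\cR_M$ is now outer in $\lambda|\mathbb K|$ blocks $\beta$. Give these blocks labels $\alpha(\beta,T)\in\mathbb K$, using each element of $\mathbb K$ exactly $\lambda$ times.

Let $D=\mathbb K^{\cR_M}$. A map $\phi$ into $D$ has one coordinate $\phi_T$ for each $T\in\cR_M$. If $\phi$ is defined on $T$, put $\tau_T(\phi)=\sigma_T(\phi_T)$.

Fix a block $\beta=(F,Y)$, and consider the $\mathbb K$-space
\[
\mathcal U=\{\phi\in\Hom(F,D):\tau_T(\phi)=0\text{ for all outer }T\}.
\]
For each outer $T$, restriction maps $\mathcal U$ onto $\mathcal H_T=\{\phi\in\Hom(T,D):\tau_T(\phi)=0\}$. Indeed, extend $\phi\in\mathcal H_T$ to $F$ arbitrarily. Then, for each outer $T'\ne T$, use Lemma~\ref{lift}(i) to correct the coordinate $\phi_{T'}$ by a map that vanishes on $T$.

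The spaces $\mathcal H_T$ have equal dimensions, and hence so do the $h$ kernels of these restrictions. A $\mathbb K$-space is not a union of $h$ proper subspaces, so we can build a common complement $\mathcal U_0$ of the kernels in $\mathcal U$, one vector at a time. Restriction is then a bijection from $\mathcal U_0$ to each $\mathcal H_T$.

Choose $\psi\in\Hom(F,D)$ with $\tau_T(\psi)=\alpha(\beta,T)$ for all outer $T$. This is possible because the conditions concern different coordinates. Replace $\beta$ by its lifts along all maps in $\psi+\mathcal U_0$. For an outer $T$ of $\beta$ and $\phi\in\Hom(T,D)$, the space $T^\phi$ is outer in exactly one of these lifts if $\tau_T(\phi)=\alpha(\beta,T)$, and in none otherwise. After doing this for all $\beta$, each member of $\cR_M^D$ is outer in exactly $\lambda$ blocks. The other conditions for a system are inherited under lifting.
\end{proof}

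\begin{lem}\label{final}
There is a constant $c=c(q,r,k,\lambda)$ with the following property. Suppose that $X$ has an $(\cR,\lambda)$-system in which each $(t+1)$-subspace lies in at most $\Delta$ holes, where $\Delta\ge1$. Let $Q$ be a power of $q$ with $Q\equiv1\pmod\lambda$ and $Q\ge\max\{|X|,c\Delta\}$. Then $X\oplus\mathbb F_Q$ contains a thin family of $|\cR|Q^{t-1}(Q-1)/h$ subspaces of dimension $k$.
\end{lem}
\begin{proof}
Embed $X$ in $\mathbb A=\mathbb F_Q$, and let $\Gamma$ be the subgroup of index $\lambda$ in $\mathbb A^*$. For each $T\in\cR$, label the $\lambda$ blocks $\beta$ in which $T$ is outer by the $\lambda$ different cosets $C(\beta,T)$ of $\Gamma$. Going through the blocks $\beta=(F,Y)$ in order, we choose $g_\beta\in\Hom(F,\mathbb A)$ such that
\begin{itemize}
\item[(1)] $\sigma_T(g_\beta)\in C(\beta,T)$ for every outer $T$;
\item[(2)] for every $Z\in\gb Y{t+1}$, we have $g_\beta|_Z\notin\cL_{t-1}|_Z$, and also $g_\beta|_Z\notin\cL_{t-1}|_Z+\mathbb A\,g_{\beta'}|_Z$ for every earlier block $\beta'$ whose hole contains $Z$.
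\end{itemize}
For large $c$, Lemmas~\ref{lift}(i) and~\ref{cyc} show that a proportion at least $\frac12\lambda^{-h}$ of all maps satisfy (1). There are at most $\gb y{t+1}\Delta$ conditions in (2). Each excludes a subspace of dimension at most $t$ in the $(t+1)$-dimensional $\mathbb A$-space $\Hom(Z,\mathbb A)$, and hence a proportion at most $1/Q$ of all maps. So $g_\beta$ exists if also $c>2\lambda^h\gb y{t+1}$.

For each block $\beta$, each $u\in\Gamma$ and each $f\in\cL_{t-1}$, take the lift of $\beta$ along $ug_\beta+f$. There are $\lambda|\cR|/h$ blocks, so the number of lifts is $|\cR|Q^{t-1}(Q-1)/h$. We verify the hypotheses of Lemma~\ref{blocks} for the lifts indexed by $(\beta,u,f)$ and $(\beta',u',f')$.

Suppose that an outer subspace of the first lies in the $k$-space of the second. Its projection $T$ to $X$ belongs to $\cR$, so $T$ is outer in both $\beta$ and $\beta'$, and the two maps agree on $T$. Applying $\sigma_T$ gives $u\sigma_T(g_\beta)=u'\sigma_T(g_{\beta'})$. By (1), $\beta=\beta'$ and then $u=u'$. Now $f-f'$ vanishes on $T$, so $f=f'$. This proves (a).

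Suppose that the two holes have a common $(t+1)$-subspace. Then $ug_\beta+f=u'g_{\beta'}+f'$ on a $(t+1)$-subspace common to the holes of $\beta$ and $\beta'$. The second condition in (2) gives $\beta=\beta'$, the first gives $u=u'$, and then $f=f'$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The upper bound follows from Proposition~\ref{upper} and \eqref{asym}.

For the lower bound, fix $\mathbb L$, $D$ and $\lambda$ as in Lemmas~\ref{seed} and~\ref{spread}, and let $X=\mathbb L^b\oplus D$ with $b\ge t$. For every $t$-dimensional $\mathbb L$-subspace $M'$ of $\mathbb L^b$, place a copy of the system of Lemma~\ref{spread} on $M'\oplus D$, using an $\mathbb L$-isomorphism $M\to M'$. Together these copies form an $(\cR,\lambda)$-system, where $\cR$ consists of the $t$-subspaces of $X$ whose projection to $\mathbb L^b$ has an $\mathbb L$-span of dimension $t$. Counting ordered bases gives
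\[
|\cR|=\frac{|D|^t}{\gamma}\prod_{i=0}^{t-1}\left(|\mathbb L|^b-|\mathbb L|^i\right)=\left(1-O(|X|^{-1})\right)\frac{|X|^t}{\gamma}.
\]
The projection of a $(t+1)$-subspace of a hole has an $\mathbb L$-span of dimension $t-1$. This span lies in fewer than $|\mathbb L|^b$ of the spaces $M'$, and each $M'$ carries a bounded number of blocks. So we may take $\Delta=O(|X|)$ in Lemma~\ref{final}. Fix a constant $\kappa\ge k$ such that $q^\kappa|X|\ge\max\{|X|,c\Delta\}$ for all $b$.

Let $n$ be large. Since $\gcd(\lambda,q)=1$, we can choose $a$ with $q^a\equiv1\pmod\lambda$ and $n/2\le a\le n/2+O(1)$. Take $b$ largest with $\dim X\le n-a-\kappa$. Then $\dim X=n/2-O(1)$, and $Q=q^a\ge q^\kappa|X|$. Apply Lemma~\ref{final}, and then Lemma~\ref{lift}(ii) with $d=n-a-\dim X\ge k$. We obtain a thin family in dimension $n$ of size
\[
q^{dt}\,\frac{|\cR|Q^{t-1}(Q-1)}{h}=\left(1-O(q^{-n/2})\right)\frac{q^{nt}}{\gamma h}\ge\frac{\gb nt}{h}-O\!\left(q^{(t-1/2)n}\right).
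\]
It is $r$-cover-free by Proposition~\ref{cone}(i).
\end{proof}

\section{Concluding remarks}

Theorems~\ref{main} and~\ref{second} together cover every pair $(r,k)$. Under \eqref{C}, the cone bound holds for all $n>k$, and only cones over $q$-Steiner systems attain it. When \eqref{C} fails, the bound is false for large $n$, and the maximum falls short of its leading term by a proportion of order $q^{-n/2}$. For $s\le1$, the only extremal result used in the proof of Theorem~\ref{main} is Theorem~\ref{EKR}. In particular, we obtain a different proof of Theorem~\ref{SZ}.

Two questions remain open. Under \eqref{C}, we do not know whether a cone over an optimal partial $q$-Steiner system is a maximum family for those large $n$ that admit no $S_q(t,k-s,n-s)$. When \eqref{C} fails, we have not determined the constant in the second term, and it may depend on the residue class of $n$.

\end{document}
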